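# A short proof of the parking threshold on the random recursive tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contat and Laulin located the density at which cars begin to exit a random recursive tree in the parking process. We derive their theorem from two short estimates on a Poisson sum. We also derive their linear-flux theorem directly from the law of large numbers. A last section, not needed for either proof, removes the loss in their exponent and covers Poisson and geometric arrivals.

## 1. Introduction

The random recursive tree $T_n$ has root $1$, and is obtained from $T_{n-1}$ by attaching vertex $n$ to a uniformly chosen vertex. Each vertex has one parking space and receives an independent number of cars with law $\mu$. A car drives towards the root and parks in the first free space it meets, starting with its arrival vertex. If it finds none, it exits.

The *flux* $\varphi_n$ is the number of cars that exit $T_n$. It does not depend on the order of the cars, and it is nondecreasing in $n$. For $L>0$, put $\theta_L=\inf\{n:\varphi_n\ge L\}$.

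We use the hypotheses of Contat and Laulin [4].

**(H)** The laws $(\mu_\alpha)_{0\le\alpha\le1}$ are stochastically increasing and supported in a fixed set $\{0,\dots,K\}$. The law $\mu_\alpha$ has mean $\alpha$, and $\mu_\alpha(\{0,1\})<1$ for $\alpha>0$. For each $k\ge1$, either $\mu_\alpha(k)=0$ for all small $\alpha$, or
$$\mu_\alpha(k)\sim C_k\alpha^{k\beta_k}\qquad(\alpha\to0)$$
with $C_k>0$ and $\beta_k\ge1/k$. In the second case we call $k$ *active*. Let $\beta$ be the minimum of $\beta_k$ over active $k$.

The main theorem is the following. It includes the case of arrivals in $\{0,2\}$, where $\beta=1/2$ [4, Theorem 2 and Corollary 1].

**Theorem 1** ([4, Theorem 3]). *Assume (H), and let $\delta>0$. With arrival law $\mu_{\alpha_n}$,*
$$\varphi_n\xrightarrow{\ \mathbb P\ }\begin{cases}0&\text{if }\alpha_n\ll(\log n)^{-1/\beta},\\ \infty&\text{if }\alpha_n\gg(\log n)^{-1/\beta+\delta}.\end{cases}$$
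*With arrival law $\mu_\alpha$, for each $L>0$, we have $\log\log\theta_L/|\log\alpha|\to\beta$ in probability as $\alpha\to0$.*

The other result of [4] concerns a fixed law.

**Theorem 2** ([4, Theorem 1]). *If $\mu(\{0,1\})<1$, then $\varphi_n/n$ converges in probability to a constant $C>0$, which is finite when $\mu$ has finite mean.*

### Previous proofs, and what is new

To my knowledge, these are the best previous results and the proofs in [4] are the only ones. We replace each of their three main arguments.

- **Vanishing flux.** The proof in [4] decomposes over fully parked trees, bounds their embedding probabilities, counts them, and sums the resulting series. We bound one exponential moment by induction (Lemma 1).
- **Diverging flux.** The proof in [4] builds a large occupied subtree in stages, using shrinking time windows and repeated laws of large numbers. We construct no subtree. The number of children that send a car to the root is exactly Poisson, and one linear inequality forces its mean to be large (Lemma 2).
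- **Linear flux.** The proof in [4] uses the quenched local limit of $T_n$ from [6] and a general theorem on parking and local limits [3, Theorem 4.1]. We cut the tree into i.i.d. pieces and need neither result.

The method also gives a stronger statement.

**Theorem 3** (new). *Assume (H), and set*
$$\ell_\alpha=\begin{cases}\alpha^{-\beta}&\text{if }\beta_k=\beta\text{ for some active }k\ge2,\\ \alpha^{-1}\log(1/\alpha)&\text{otherwise.}\end{cases}$$
*There are constants $0<c_1<c_2$ such that, for every $L>0$,*
$$\mathbb P(c_1\ell_\alpha\le\log\theta_L\le c_2\ell_\alpha)\to1\qquad(\alpha\to0).$$
*The same holds for Poisson and geometric arrivals of mean $\alpha$, with $\ell_\alpha=1/\alpha$.*

Both the order of $\log\theta_L$ and the extension to these unbounded laws are posed as questions in [4].

**Borrowed ideas.** The continuous-time embedding is classical and is also used in [4]. The recursion at the root is standard in parking [1, 5]. Studying such recursions through generating functions goes back at least to [2]. The pattern behind Lemma 2, that $k$ cars pay for $k$ generations, appears in the percolation arguments of [1, 4, 5].

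## 2. The Poisson recursion

Start with a root at time $0$, and let each vertex produce children at rate $1$. Give the vertices i.i.d. numbers of cars, independently of the tree. Let $F_t$ be the flux of the tree present at time $t$.

At the birth time $\sigma_n$ of the $n$th vertex the tree is $T_n$, so $\varphi_n=F_{\sigma_n}$. The time $\sigma_n$ is a sum of independent exponential variables with rates $1,\dots,n-1$. It has mean $\log n+O(1)$ and variance at most $2$. By Chebyshev's inequality,
$$F_{(\log n)/2}\le\varphi_n\le F_{2\log n}\tag{1}$$
with probability tending to $1$, uniformly in $\mu$.

Let $A$ be the number of cars arriving at the root, and write $a_k=\mathbb P(A\ge k)$. Let $Y_t$ be the number of cars sent to the root by its children in the tree at time $t$. Then $A$ and $Y_t$ are independent, and
$$F_t=(A+Y_t-1)_+.$$
The ages of the root's children form a Poisson process of rate $1$ on $[0,t]$. Given their ages, the children send independent numbers of cars, and a child of age $s$ sends a copy of $F_s$. The compound Poisson formula and Poisson thinning therefore give two facts.

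**(P1)** For $z\ge1$, we have $\mathbb E z^{Y_t}=\exp\int_0^t(\mathbb E z^{F_s}-1)\,ds$.

**(P2)** The number of children sending at least $j$ cars is Poisson with mean $\int_0^tq_j(s)\,ds$, where $q_j(s)=\mathbb P(F_s\ge j)$.

Write $N_t$ for the number of children sending at least one car, and $\Lambda(t)=\int_0^tq_1(s)\,ds$ for its mean. Note that $F_t\ge N_t-1$.

## 3. Proof of Theorem 1

Both lemmas hold for arbitrary arrival laws.

**Lemma 1.** *If $t\ge1$ and $\mathbb E(6t)^A\le2$, then $\mathbb P(F_t\ge1)\le t^{-2}$.*

*Proof.* Put $z=6t$. Let $h_d(s)$ be the value of $\mathbb E z^{Y_s}$ when all cars arriving at depth greater than $d$ are erased. Thus $h_0=1$. Since $z^{(x-1)_+}-1\le z^{x-1}$, the formula (P1), applied to these truncated fluxes, gives
$$h_{d+1}(s)\le\exp\Big(\frac2z\int_0^sh_d(r)\,dr\Big).$$
If $h_d\le3$ on $[0,t]$, then $h_{d+1}\le e<3$ there. By induction and monotone convergence, $\mathbb E z^{Y_t}\le3$. Markov's inequality now gives
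$$\mathbb P(F_t\ge1)=\mathbb P(A+Y_t\ge2)\le6/z^2\le t^{-2}.\qquad\square$$

**Lemma 2.** *For all $t>0$ and all integers $k,m\ge1$,*
$$e^{km\Lambda(t)}\ge\frac{a_2\,(a_kt^k)^m}{(km)!}.$$

*Proof.* Put $\rho=e^{-\Lambda(t)}$, and write $(If)(s)=\int_0^sf(r)\,dr$. Let $s\le t$ and $j\ge1$, and set $\lambda=(Iq_j)(s)\le\Lambda(t)$. By (P2), with probability $\lambda e^{-\lambda}\ge\rho\lambda$ exactly one child sends at least $j$ cars at time $s$. If also $A\ge i$, then $F_s\ge i+j-1$. Hence
$$q_{i+j-1}\ge a_i\,\rho\,Iq_j\quad\text{on }[0,t]\qquad(i\ge0,\ j\ge1).\tag{2}$$
Apply (2) with $i=0$ and $j=2,\dots,k$, and then with $i=k$ and $j=1$:
$$q_1\ge(\rho I)^{k-1}q_k\ge a_k(\rho I)^kq_1.$$
Iterating $m$ times and then using $q_1\ge a_2$, we get
$$1\ge q_1(t)\ge a_2\,a_k^m\,\frac{(\rho t)^{km}}{(km)!}.\qquad\square$$

*Proof of Theorem 1.* Consider any sequence of pairs $(n,\alpha)$ with $n\to\infty$.

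**Vanishing flux.** Suppose $\alpha\ll(\log n)^{-1/\beta}$, and put $t=2\log n$. For $1\le k\le K$,
$$\mu_\alpha(k)(6t)^k=O\big((\alpha^\beta t)^k\big)\to0.$$
So $\mathbb E(6t)^A\to1$. Lemma 1 and (1) give $\mathbb P(\varphi_n\ge1)\to0$.

**Diverging flux.** Choose an active $k$ with $\beta_k=\beta$. There are $c,\gamma>0$ such that
$$a_k\ge c\alpha^{k\beta},\qquad a_2\ge c\alpha^\gamma\qquad(0<\alpha\le1).\tag{3}$$
For small $\alpha$ this follows from (H), because some integer at least $2$ is active. Stochastic monotonicity extends it to all $\alpha$, after decreasing $c$.

Suppose $\alpha\gg(\log n)^{-1/\beta+\delta}$, and put $t=(\log n)/2$. Eventually $a_kt^k\ge ct^{k\beta\delta}$ and $a_2\ge ct^{-\gamma/\beta}$. Fix $m$ with $mk\beta\delta>\gamma/\beta$. The right side in Lemma 2 tends to infinity, so $\Lambda(t)\to\infty$. Since $N_t$ is Poisson with mean $\Lambda(t)$, we get $F_t\ge N_t-1\to\infty$ in probability. By (1), $\varphi_n\to\infty$ in probability.

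**The time $\theta_L$.** Fix $b>0$, and let $\alpha\to0$ with $n=\lceil\exp(\alpha^{-b})\rceil$, so that $\alpha\sim(\log n)^{-1/b}$. By the two cases above, $\mathbb P(\theta_L\le n)=\mathbb P(\varphi_n\ge L)$ tends to $0$ if $b<\beta$, and to $1$ if $b>\beta$. This is the last assertion. $\square$

## 4. Proof of Theorem 2

At most $n$ cars park in $T_n$. So if $\mathbb EA=\infty$, the law of large numbers gives $\varphi_n/n\to\infty$. Assume now that $\mathbb EA<\infty$.

Let $M(t)=\mathbb E(A+Y_t)$ be the mean number of cars reaching the root. The tree at time $t$ has mean size $e^t$, so $a_2t\le\Lambda(t)\le M(t)\le e^t\,\mathbb EA$. Since $a_2>0$,
$$C:=\sup_{t\ge0}e^{-t}\big(M(t)-1\big)\in(0,\infty).$$

Fix $t$. In the tree at time $\sigma_m+t$, delete the edges of $T_m$. By the strong Markov property, the $m$ pieces, with their cars, are independent copies of the tree at time $t$. Let $Z_m$ be their total size, and let $S_m$ be the total number of cars reaching their roots. The law of large numbers gives $Z_m/m\to e^t$ and $S_m/m\to M(t)$ in probability.

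In the uncut tree, exactly $S_m$ cars reach $T_m$, and at most $m$ of them park there. Therefore
$$S_m-m\le\varphi_{Z_m}\le S_m.$$
Fix $\varepsilon\in(0,1)$, and take $m_\pm=\lfloor(1\pm\varepsilon)ne^{-t}\rfloor$. With probability tending to $1$, we have $Z_{m_-}\le n\le Z_{m_+}$. By monotonicity of the flux, again with probability tending to $1$,
$$(1-\varepsilon)e^{-t}\big(M(t)-1\big)-\varepsilon\ \le\ \frac{\varphi_n}{n}\ \le\ (1+\varepsilon)e^{-t}M(t)+\varepsilon.$$
By the definition of $C$, the lower bound can be made arbitrarily close to $C$. The upper bound is at most $(1+\varepsilon)(C+e^{-t})+\varepsilon$, which tends to $C$ as $t\to\infty$ and $\varepsilon\to0$. $\square$

This completes the proofs of all the theorems of [4].

## 5. The refinement: proof of Theorem 3

It suffices to find constants $b,b'>0$ such that, as $\alpha\to0$,
$$\text{(a)}\quad\mathbb P(F_{b\ell_\alpha}\ge1)\to0,\qquad\qquad\text{(b)}\quad\Lambda(b'\ell_\alpha)\ge1\ \text{ eventually}.$$
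Indeed, if $\Lambda(t)\ge1$, then $q_1(s)\ge\mathbb P(N_s\ge2)\ge1-2/e>1/4$ for $s\ge t$, so $\Lambda(2t)\ge t/4$. Thus (b) implies that $F_{2b'\ell_\alpha}\to\infty$ in probability. The theorem then follows from (1), with $c_1=b/3$ and $c_2=5b'$.

### Case 1: $\beta_k=\beta$ for some active $k\ge2$

For $t=b\alpha^{-\beta}$ and small $\alpha$,
$$\mathbb E(6t)^A\le1+\sum_{j\text{ active}}2C_j(6b)^j.$$
So Lemma 1 gives (a) when $b$ is small.

For (b), fix $t>0$ and put $\rho=e^{-\Lambda(t)}$. By (2), $q_1\ge(\rho I)^{k-2}q_{k-1}$ on $[0,t]$. Since $q_{k-1}\ge a_k$, this gives
$$\Lambda(t/2)\ge a_k\,\rho^{k-2}\,\frac{(t/2)^{k-1}}{(k-1)!}.$$
Also, for almost every $s\le t$,
$$\Lambda'(s)=q_1(s)\ge\mathbb P(N_s=2)\ge\rho\,\Lambda(s)^2/2.$$
Integrating $\Lambda'/\Lambda^2$ over $[t/2,t]$ gives $1/\Lambda(t/2)\ge\rho t/4$. The two bounds on $\Lambda(t/2)$ combine to
$$e^{(k-1)\Lambda(t)}\ge\frac{a_k\,(t/2)^k}{2\,(k-1)!}.\tag{4}$$
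Together with (3), this gives (b) when $b'$ is large.

### Case 2: Poisson or geometric arrivals

Here $\mathbb E z^A$ equals $e^{\alpha(z-1)}$ or $(1-\alpha(z-1))^{-1}$, respectively. Both are at most $2$ when $1\le z\le1/(2\alpha)$. So Lemma 1 gives (a) with $b=1/12$.

Inequality (4) holds for any arrival law with $a_k>0$. Here $a_2$ is of order $\alpha^2$, so (4) with $k=2$ gives (b).

### Case 3: under (H), the minimum $\beta$ is attained only at $k=1$

Since the mean is $\alpha$, some active $j$ has $j\beta_j=1$, so $\beta\le1$. Hence $\beta=\beta_1=1$, and $\beta_j>1$ for every active $j\ge2$.

Lemma 2 with $k=1$ and $m=\lceil\log(1/\alpha)\rceil$ gives
$$e^{\Lambda(t)}\ge a_2^{1/m}\,a_1t/m.$$
By (3), $a_1\ge c\alpha$ and $a_2^{1/m}$ is bounded away from $0$. This proves (b) when $b'$ is large.

For (a), we repeat the induction of Lemma 1 with $z=1/\alpha$. There is $\eta>0$ such that, for small $\alpha$,
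$$\mathbb E[z^A;A\ge2]\le\varepsilon:=\alpha^\eta.$$
Let $Y$ be a nonnegative integer variable independent of $A$, with $\mathbb E z^Y=e^u$ and $u\le1$. Separating the cases $A=0$, $A=1$ and $A\ge2$, and using $\mu_\alpha(1)\le\alpha$, we get
$$\mathbb E z^{(A+Y-1)_+}-1\le\frac{e^u-1}{z}+\alpha(e^u-1)+\frac{\varepsilon e^u}{z}\le4\alpha(u+\varepsilon).\tag{5}$$
Put $t=\log(1/\varepsilon)/(4\alpha)=\eta\ell_\alpha/4$. We claim that, for all $d$,
$$\log h_d(s)\le\varepsilon(e^{4\alpha s}-1)\qquad(0\le s\le t).$$
This holds for $d=0$. If it holds for $d$, then $\log h_d\le1$ on $[0,t]$, so (P1) and (5) give
$$\log h_{d+1}(s)\le\int_0^s4\alpha\varepsilon e^{4\alpha r}\,dr=\varepsilon(e^{4\alpha s}-1).$$
The claim follows, and hence $\mathbb E z^{Y_t}\le e$. Since $\mathbb E z^A\le2+\varepsilon\le3$, Markov's inequality gives $\mathbb P(F_t\ge1)\le3e\alpha^2$. This proves (a) with $b=\eta/4$. $\square$
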